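\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ord}{ord}
\def\p{\partial}
\def\I{\sqrt{-1}}

\begin{document}
\title[Integrable potentials meromorphic at infinity]%
{A short proof of the classification of integrable potentials of classical
type meromorphic at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short and self-contained proof of Oshima's classification of the
Schr\"odinger operators of type $B_n$ which commute with an operator of order
four and whose potentials are meromorphic at a point at infinity.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Sigma\subset\mathbb R^n$ be the root system of type $B_n$, with positive
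roots $\Sigma^+=\{e_i\pm e_j\ (i<j),\ e_k\}$, and put $\p_j=\p/\p x_j$. We
consider a Schr\"odinger operator
\begin{equation}\label{eq:P}
 P=\sum_{j=1}^n\p_j^2+R(x),\qquad
 R(x)=\sum_{\alpha\in\Sigma^+}u_\alpha(\langle\alpha,x\rangle),
\end{equation}
for which there is a differential operator $Q$, with locally defined analytic
coefficients, such that
\begin{equation}\label{eq:Q}
 Q=\sum_{j=1}^n\p_j^4+S,\qquad \ord S<4,\qquad [P,Q]=0.
\end{equation}
Every completely integrable system of type $B_n$ has such an integral. The
Sutherland and Inozemtsev systems and the classical Toda chains are of this kind.

The potentials invariant under the Weyl group are classified in \cite{OOS},
\cite{OS} and \cite{OO}. In \cite{Oc} and \cite{Ta} invariance is replaced by
the presence of enough poles. Oshima \cite{O1} requires instead that $R$ be
meromorphic at the origin of the coordinates
$e^{-(x_1-x_2)},\dots,e^{-(x_{n-1}-x_n)},e^{-x_n}$. As in \cite[\S4]{O1}, this
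means that each $u_\alpha$ is {\it meromorphic at $+\infty$}, that is, has an
expansion
\begin{equation}\label{eq:mero}
 \sum_{k\in\mathbb Z,\ k\le N}c_ke^{kt}
 \qquad\text{convergent for }\operatorname{Re}t\gg0.
\end{equation}
The main result of that paper, \cite[Theorem~4.8]{O1}, lists the possible
potentials. Their integrals are constructed in \cite{O2}.

The purpose of this note is to prove that result, which is
Theorem~\ref{thm:main} below, more simply. The proof in \cite{O1} starts from
identities taken from \cite{OOS}. It solves the equation of type $B_2$ by
separating nine cases, quoting \cite[Corollary~3.8]{Oc} for the solutions in
which two functions have poles, and reaches higher rank through several lemmas
on root systems. We quote no earlier result. The step which replaces the nine
cases and Ochiai's classification is a comparison of the periods of the long
and the short part of $R$ (Proposition~\ref{prop:B}). It confines every
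$u_\alpha$ in advance to a small explicit family. Two rules then produce the
list in all ranks: roots along which $R$ grows never form an acute angle, and a
pole forces a reflection symmetry.

The remaining ingredients have precedents. The functional equation of type $A_2$
is studied in \cite{BP} and \cite{BB}. That of type $B_2$ and its duality come
from \cite{OO} and \cite{Oc}. The rule on poles is contained in
\cite[Theorem~2.3]{Oc} for $B_2$ (cf.\ also \cite{Ta}). Rationality and the rule
on growth are found in \cite[Proposition~3.7 and Lemma~3.8]{O1}, and
Lemma~\ref{lem:B} merges computations made there case by case. Conditions on
Fourier coefficients and on angles between exponents go back, for finite sums of
exponentials, to Kozlov and Treshchev \cite{KT} (cf.\ \cite{Co}).

In \S\ref{sec:red} we derive the equations of rank two from \eqref{eq:Q}. We
treat type $A_2$ in \S\ref{sec:A} and type $B_2$ in \S\ref{sec:B}. The theorem
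is stated and proved in \S\ref{sec:Bn}.

\section{Reduction to rank two}\label{sec:red}
An additive constant in $R$ is irrelevant, so we remove the constant terms of
the $u_\alpha$ and write $R=\sum_\mu c_\mu e^{\langle\mu,x\rangle}$, where $\mu$
runs over the non-zero integer multiples of roots. For $\alpha\in\Sigma^+$ put
\[
 U_\alpha(t)=\sum_{k\ne0}\frac{c_{k\alpha}}{k}e^{kt},\qquad
 U_{-\alpha}(t)=-U_\alpha(-t),\qquad u_{-\alpha}(t)=u_\alpha(-t).
\]
Then $U_\alpha'=u_\alpha$ for all $\alpha\in\Sigma$. The term
$R_\alpha=u_\alpha(\langle\alpha,x\rangle)$ of $R$ equals $R_{-\alpha}$. We
denote by $w_\alpha$ the reflection in $\alpha^\perp$.

A {\it root line\/} is a line spanned by a root. A {\it root plane\/} is a plane
$\Pi$ spanned by two non-orthogonal roots, so that $\Sigma\cap\Pi$ is of type
$A_2$ or $B_2$.

\begin{lem}\label{lem:eq}
For a root plane $\Pi$ put
\[
 F=\sum\langle\alpha,\beta\rangle\,
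 U_\alpha(\langle\alpha,x\rangle)\,U_\beta(\langle\beta,x\rangle),
\]
summed over the unordered pairs of distinct roots in $\Sigma^+\cap\Pi$. Then
$e^{\langle\gamma,x\rangle}$ occurs in $F$ only if $\gamma$ lies on a root line.
\end{lem}
\begin{proof}
Since $P$ equals its formal transpose, we may replace $Q$ by
$\frac12(Q+{}^tQ)$. Then $Q=\sum\p_j^4+\sum\p_ia_{ij}\p_j+b$ with
$a_{ij}=a_{ji}$. Put $a=\sum a_{ij}\xi_i\xi_j$ and $f=\frac14\sum\xi_j^4$. The
terms of order three and one in $[P,Q]=0$ give
\begin{equation}\label{eq:31}
 \langle\xi,\nabla_x\rangle a=2\langle\nabla R,\nabla f\rangle,\qquad
 \p_ib=\sum_ja_{ij}\p_jR+\ell_i,
\end{equation}
where $\ell_i$ is a linear combination, with constant coefficients, of
derivatives of $R$ and of the $a_{jk}$.

For $\mu\ne0$ on a root line, $g_\mu=\p_\mu f/\langle\mu,\xi\rangle$ is a
polynomial in $\xi$; here $\p_\mu=\langle\mu,\nabla_\xi\rangle$. By the first
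equation,
\[
 a=2\sum_\mu c_\mu g_\mu(\xi)e^{\langle\mu,x\rangle}+K,\qquad
 XK=0\quad\text{for }X=\langle\xi,\nabla_x\rangle.
\]
As is well known, $K$ is a polynomial in $x$. Indeed, for any $\eta$ the
commutator $Z=\langle\eta,\nabla_x\rangle$ of $Y=\p_\eta$ and $X$ commutes with
both, so $-6Z^3K=X^3Y^3K=0$. The second equation now reads
\begin{equation}\label{eq:db}
 \langle\xi,\nabla b\rangle
 =\sum_{\mu,\nu}c_\mu c_\nu\,\p_\nu g_\mu(\xi)\,e^{\langle\mu+\nu,x\rangle}
 +\cdots,
\end{equation}
where the dots stand for finitely many products of a polynomial and a series
with exponents on root lines. The right side represents a closed $1$-form, and
expansions of this type are unique. Hence, if $\gamma$ is on no root line, the
coefficient of $e^{\langle\gamma,x\rangle}$ in \eqref{eq:db}, a finite sum, is a
multiple of $\langle\gamma,\xi\rangle$.

Let $\xi$ be generic in $\gamma^\perp$ and $\mu+\nu=\gamma$. Since
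$\langle\nu,\xi\rangle=-\langle\mu,\xi\rangle$, the second derivatives of $f$
cancel in $\p_\nu g_\mu+\p_\mu g_\nu$, which therefore equals
$-\langle\mu,\nu\rangle\,\p_\gamma f/\langle\mu,\xi\rangle^2$. Thus
\begin{equation}\label{eq:second}
 \p_\gamma f(\xi)\sum_{\mu+\nu=\gamma}
 \frac{\langle\mu,\nu\rangle}{\langle\mu,\xi\rangle^2}\,c_\mu c_\nu=0.
\end{equation}

Now let $\gamma\in\Pi$. If $\Pi$ is of type $B_2$, then $\gamma$ has exactly two
non-zero coordinates. If it is of type $A_2$, then $\gamma$ has exactly three,
and they satisfy exactly one relation $\gamma_i\pm\gamma_j\pm\gamma_k=0$. So
$\Pi$ is the only root plane through $\gamma$, and only $\mu,\nu\in\Pi$
contribute to \eqref{eq:second}. In both cases $\gamma$ has two non-zero
coordinates with $|\gamma_i|\ne|\gamma_j|$. Taking $\xi=\gamma_je_i-\gamma_ie_j$
we see that $\p_\gamma f$ is not identically zero on $\gamma^\perp$, so this
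factor can be removed.

Finally write $\mu=p\alpha$, $\nu=q\beta$ with $\alpha,\beta\in\Sigma^+\cap\Pi$.
For fixed $\xi\perp\gamma$, the number $\langle\mu,\xi\rangle$ is a fixed
multiple of $\det(\mu,\gamma)=pq\det(\alpha,\beta)$, and $\det(\alpha,\beta)^2$
is the same for all non-orthogonal pairs in $\Pi$. Hence
$\sum\langle\alpha,\beta\rangle c_{p\alpha}c_{q\beta}/(pq)=0$, as asserted.
\end{proof}

Let $\alpha$ be a root in $\Pi$, short if $\Pi$ is of type $B_2$. Take a root
$\beta^+\ne\alpha$ in $\Pi$ with $\langle\alpha,\beta^+\rangle>0$ and put
$\beta^-=w_\alpha\beta^+$. Until the end of \S\ref{sec:B}, $(x,y)$ denotes the
coordinates on $\Pi$ in which $\beta^\pm$ are the linear forms $x\pm y$. Put
$U^\pm=U_{\beta^\pm}$. In type $A_2$ we have $\alpha=2y$, and we put
$W(y)=U_\alpha(2y)$. In type $B_2$ the forms $x$ and $y$ are short roots, and we
call their functions $V$ and $W$. The derivatives of $U^\pm,V,W$ are written
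$u^\pm,v,w$. Changing the sign of a root does not alter $F$, so
Lemma~\ref{lem:eq} says
\begin{align}
 \p_x(\p_x^2-\p_y^2)F&=0,& F&=W\,(U^+-U^-)+U^+U^-
   &&\text{in type }A_2,\label{eq:A}\\
 \p_x\p_y(\p_x^2-\p_y^2)F&=0,& F&=W\,(U^+-U^-)+V\,(U^++U^-)
   &&\text{in type }B_2,\label{eq:B}
\end{align}
where $U^\pm$, $V$, $W$ are evaluated at $x\pm y$, $x$, $y$. These equations
persist under analytic continuation and under the addition of constants to the
functions. They are all that we use from now on.

The substitution $(x,y)\mapsto(x+y,x-y)$ shows that \eqref{eq:B} is preserved by
the {\it duality}
\begin{equation}\label{eq:dual}
 \bigl(u^+(t),u^-(t),v(t),w(t)\bigr)\longmapsto
 \bigl(v(t),w(t),u^+(2t),u^-(2t)\bigr),
\end{equation}
which exchanges long and short roots.

\begin{lem}\label{lem:pole}
Suppose that the functions of $\Pi$ are meromorphic on $\mathbb C$. Let $\alpha$
be any root in $\Pi$ and let $u_\alpha$ have a pole at $a$. Then the reflection
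in $\{\alpha=a\}$ carries $R_\beta$ to $R_{w_\alpha\beta}$ for every root
$\beta\ne\pm\alpha$ in $\Pi$.
\end{lem}
\begin{proof}
By duality we may use the coordinates above. Let $W$ have its pole at $y_0$. At a
generic point of $y=y_0$, the most singular coefficient on the left side of
\eqref{eq:A} or \eqref{eq:B} is a non-zero multiple of
$\p_x\bigl(U^+(x+y_0)-U^-(x-y_0)\bigr)$. Hence
\begin{equation}\label{eq:pole}
 u^+(x+y_0)=u^-(x-y_0).
\end{equation}
This is the assertion for $\beta^\pm$, and for $\beta\perp\alpha$ it is trivial.
\end{proof}

The {\it degree\/} of a function \eqref{eq:mero} is the largest $k\ne0$ with
$c_k\ne0$; it is $-\infty$ for a constant. In Lemmas~\ref{lem:A} and
\ref{lem:B} we assume that $U^+$ and $U^-$ are meromorphic at $+\infty$ and not
both constant, that $V$ is meromorphic at $+\infty$, and that the equation holds
for $y$ in some domain and $\operatorname{Re}x\gg0$. Dropping constant terms, we
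write $U^\pm=\sum U^\pm_ke^{kt}$ and $V=\sum V_je^{jt}$, and put
\[
 r=\max(\deg U^+,\deg U^-),\quad
 A_k=U_k^+e^{ky}+U_k^-e^{-ky},\quad B_k=U_k^+e^{ky}-U_k^-e^{-ky}.
\]
Thus $r\ne0$, and $A_r$ and $B_r$ are not identically zero. If
$F=\sum_pF_p(y)e^{px}$, the equations mean that for $p\ne0$
\begin{equation}\label{eq:Fp}
 F_p\in\begin{cases}
 \mathbb Ce^{py}+\mathbb Ce^{-py}&\text{in type }A_2,\\
 \mathbb Ce^{py}+\mathbb Ce^{-py}+\mathbb C&\text{in type }B_2.
 \end{cases}
\end{equation}
Throughout we put $\psi(t)=\sinh^{-2}(t/2)$.

\section{Type $A_2$}\label{sec:A}
\begin{lem}\label{lem:A}
{\rm i)} The degrees of $U^+$ and $U^-$ are not both positive.

{\rm ii)} $U_\alpha(t)$ is a linear fractional function of $e^{rt}$.
\end{lem}
\begin{proof}
If both degrees $r^\pm$ were positive, $F_{r^++r^-}$ would be a non-zero multiple
of $e^{(r^+-r^-)y}$, contrary to \eqref{eq:Fp}. This proves i). It follows that
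$U^+U^-$ contains only $e^{px}$ with $p<r$. So $WB_r=F_r$, and \eqref{eq:Fp}
gives ii).
\end{proof}

\begin{prop}\label{prop:A}
Suppose that at least two of the three functions $u_\alpha$ of a root plane of
type $A_2$ are non-zero. Then there is an integer $k>0$ such that each of them is
a constant multiple of $e^{kt}$, of $e^{-kt}$, or of a translate of $\psi(kt)$.
\end{prop}
\begin{proof}
Number the positive roots of the plane $\alpha_1,\alpha_2,\alpha_3$ in angular
order. For the simple root $\alpha_1$ we may take $\beta^\pm$ positive, so
$U_{\alpha_1}$ is rational in $e^t$ by Lemma~\ref{lem:A}. Then $U_{-\alpha_1}$ is
meromorphic at $+\infty$, and the equation continues into the adjacent chamber,
whose positive roots are $\alpha_2,\alpha_3,-\alpha_1$. There $\alpha_2$ is
simple. Repeating this step, we find that Lemma~\ref{lem:A} applies to all three
roots.

Hence each non-zero $u_\alpha$ has the stated form with $k_\alpha=|r|$, and each
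of $U_\alpha$, $U_{-\alpha}$ has degree $k_\alpha$ or $-k_\alpha$. By the
definition of $r$, each $k_\alpha$ equals the corresponding number for another
root line. As there are only three root lines, the $k_\alpha$ coincide.
\end{proof}

\section{Type $B_2$}\label{sec:B}
\begin{lem}\label{lem:B}
{\rm i)} If $j>0$ and $V_j\ne0$, then $j=-r$ or $j=-2r$. In particular $r<0$ if
$\deg V>0$.

{\rm ii)} $W(y)$ is a rational function of $e^{ry}$, and its poles in $y$ are
simple.
\end{lem}
\begin{proof}
We have $F_p=WB_p+\sum_jV_jA_{p-j}$, and $A_k=B_k=0$ for $k>r$. If
$j=\deg V>0$, then $F_{r+j}=V_jA_r$, and \eqref{eq:Fp} forces $r+j=0$ or
$r+j=-r$. So $r<0$. The $A_k$ with $k\le r$ then have no exponential in common.
Hence for any $j>0$ with $V_j\ne0$ the term $V_jA_r$ cannot cancel in $F_{r+j}$,
and the same conclusion holds. This proves i).

By i) and \eqref{eq:Fp}, $WB_r=F_r-\sum_{j>0}V_jA_{r-j}$ is a Laurent polynomial
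in $e^{ry}$. Since $B_r$ has only simple zeros, ii) follows.
\end{proof}

With arbitrary constants $a$ and $C_\nu$, we define two families of functions:
\begin{align*}
 \mathcal L:&\quad C_1e^t+C_2e^{-t}+C_3\psi(t-a),\\
 \mathcal S:&\quad C_1e^t+C_2e^{-t}+C_3e^{2t}+C_4e^{-2t}
   +C_5\psi(t-a)+C_6\psi(2t-2a).
\end{align*}
Because $\psi(t)+\psi(t+\pi\I)=4\psi(2t)$, any pole of a member of $\mathcal S$
can serve as $a$.

\begin{prop}\label{prop:B}
Suppose $(u^+,u^-)\ne0$ and $(v,w)\ne0$. Then the four functions are rational in
$e^t$. Let $2\pi\I/k$, $k>0$, generate the group of common periods of $u^+$ and
$u^-$.

{\rm i)} $v(t/k)$ and $w(t/k)$ belong to $\mathcal S$.

{\rm ii)} After replacing the solution by its dual if necessary, we also have
$u^\pm(t/k)\in\mathcal L$.
\end{prop}
\begin{proof}
Rationality follows by passing from chamber to chamber as in the proof of
Proposition~\ref{prop:A}, now with Lemma~\ref{lem:B}~ii), which we apply to the
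dual solution when the simple root is long. Thereafter Lemma~\ref{lem:B} applies
to all images of the solution under the Weyl group and the duality.

i) The $u^\pm$ are rational in $e^{kt}$, so $k$ divides $r$. By
Lemma~\ref{lem:B}~ii), $W$ is rational in $e^{kt}$ with simple poles. If $a$ and
$a'$ are two of its poles, \eqref{eq:pole} shows that $2(a-a')$ is a common
period of $u^\pm$. Thus $a-a'\in(\pi\I/k)\mathbb Z$. The same holds for $V$.

Let $j$ be the largest of the degrees of $V(\pm t)$ and $W(\pm t)$, and suppose
$j>0$. By symmetry we may assume $j=\deg V$. For the dual solution we then have
$r=j$, so $U^-(2t)$ is rational in $e^{jt}$ by Lemma~\ref{lem:B}~ii). Applying
$y\mapsto-y$ first, we get the same for $U^+(2t)$. Hence $4\pi\I/j$ is a common
period of $u^\pm$, and $j\le2k$. Now i) follows by differentiating the partial
fraction decompositions of $V$ and $W$ in the variable $e^{kt}$.

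ii) Let $2\pi\I/l$, $l>0$, generate the common periods of $v$ and $w$. By i),
$k$ divides $l$. The duality replaces $(k,l)$ by $(l,2k)$, so $l$ divides $2k$.
Therefore $l=k$ or $l=2k$, and by passing to the dual in the second case we may
assume $l=k$. Then i), applied to the dual, gives $u^\pm(2t/k)\in\mathcal S$.
These functions have the period $\pi\I$, so their coefficients $C_1$, $C_2$ and
$C_5$ vanish. This is ii).
\end{proof}

\section{Type $B_n$}\label{sec:Bn}
Put $\Delta=\{\alpha\in\Sigma^+;\ u_\alpha\ne0\}$. Its {\it irreducible
components\/} are the classes of the equivalence relation generated by
non-orthogonality. Up to a constant, $R$ is the sum of the functions
$R_{\Delta'}=\sum_{\alpha\in\Delta'}R_\alpha$ over the components $\Delta'$. A
component with one element is of type $A_1$, and its function is arbitrary.

\begin{thm}[{\cite[Theorem~4.8]{O1}}]\label{thm:main}
Assume \eqref{eq:P}, \eqref{eq:Q} and \eqref{eq:mero}. Let $\Delta'$ be an
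irreducible component with more than one element, and let $m$ be the number of
coordinates which it involves. Then $R_{\Delta'}$ is meromorphic on
$\mathbb C^n$. By the Weyl group, a translation, a scaling $x\mapsto cx$ and, if
$m=2$, the duality, it is transformed into one of the following functions. Here
$C_\nu\in\mathbb C$ and $T=\sum_{i=1}^{m-1}e^{x_i-x_{i+1}}$.

\smallskip\noindent
For $m\ge2$:

{\rm(Trig-$B_m$)}
\begin{multline*}
 C_0\sum_{1\le i<j\le m}\bigl(\psi(x_i+x_j)+\psi(x_i-x_j)\bigr)\\
 +\sum_{k=1}^m\bigl(C_1\psi(x_k)+C_2\psi(2x_k)+C_3\cosh x_k+C_4\cosh2x_k\bigr),
\end{multline*}

{\rm(Trig-$A_{m-1}$-bry)}
\[
 C_0\sum_{1\le i<j\le m}\psi(x_i-x_j)
 +\sum_{k=1}^m\bigl(C_1e^{x_k}+C_2e^{2x_k}+C_3e^{-x_k}+C_4e^{-2x_k}\bigr),
\]

{\rm(Toda-$C_m^{(1)}$)}
\[
 C_0T+C_1e^{-x_1}+C_2e^{-2x_1}+C_3e^{x_m}+C_4e^{2x_m},
\]

{\rm(Toda-$B_m^{(1)}$-bry)}
\[
 C_0(T+e^{x_{m-1}+x_m})+C_1e^{-x_1}+C_2e^{-2x_1}+C_3\psi(x_m)+C_4\psi(2x_m).
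\]

\noindent
For $m\ge3$:

{\rm(Toda-$D_m^{(1)}$-bry)}
\[
 C_0(T+e^{x_{m-1}+x_m}+e^{-x_1-x_2})
 +C_1\psi(x_1)+C_2\psi(2x_1)+C_3\psi(x_m)+C_4\psi(2x_m),
\]

{\rm(Toda-$A_{m-1}^{(1)}$)}
\[
 C_0(T+e^{x_m-x_1}).
\]

\noindent
For $m=2$:

{\rm(Toda-$D_2^{(1)}$-bry)}
\[
 C_0\bigl(\cosh(x_1+x_2)+\cosh(x_1-x_2)\bigr)
 +C_1\psi(x_1)+C_2\psi(2x_1)+C_3\psi(x_2)+C_4\psi(2x_2),
\]
and the functions $u^+(x_1+x_2)+u^-(x_1-x_2)+v(x_1)+v(x_2)$ with
\begin{align*}
 &u^+=u^-=C_0\psi(t)+C_1\cosh t,&&v=C_2\psi(t)+C_3\psi(2t),\tag{S1}\\
 &u^-=C_0\psi(t),\quad u^+=C_1\psi(t),&&v=C_2\cosh t+C_3\cosh2t,\tag{S2}\\
 &u^-=C_0\psi(t),\quad u^+=C_1e^{-t},&&v=C_2e^t+C_3e^{2t}.\tag{S3}
\end{align*}
\end{thm}

\begin{proof}
If a root plane $\Pi$ contains two non-orthogonal elements of $\Delta'$, then
$\Delta\cap\Pi\subset\Delta'$. In any other root plane the function $F$ of
$R_{\Delta'}$ is zero. So $R_{\Delta'}$ satisfies \eqref{eq:A} and \eqref{eq:B},
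and we may assume $\Delta=\Delta'$ and $n=m$. Write $v_i=u_{e_i}$.

Let $\Gamma$ be the graph on $\{1,\dots,m\}$ in which $i<j$ are joined when
$e_i+e_j$ or $e_i-e_j$ lies in $\Delta$. It is connected. If $m=2$, then
$\Delta$ contains both a long and a short root, and Proposition~\ref{prop:B}
applies. If $m\ge3$, any two long roots of $\Delta$ are linked by a chain of long
roots of $\Delta$ with non-orthogonal neighbours, since roots on adjacent edges
are never orthogonal. Then Proposition~\ref{prop:A} applies to all of them with
one and the same $k$, and Proposition~\ref{prop:B}~i) applies with this $k$ to
each non-zero $v_i$.

Call $\alpha\in\Sigma$ {\it growing\/} if $\deg U_\alpha>0$. After a scaling, and
possibly the duality if $m=2$, we have the following three rules. The second is
Lemma~\ref{lem:A}~i) together with Lemma~\ref{lem:B}~i), and the third is
Lemma~\ref{lem:pole}.
\begin{enumerate}
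\item[(a)] $u_\alpha\in\mathcal L$ for every long root $\alpha$, and
 $v_i\in\mathcal S$ for every $i$.
\item[(b)] Distinct growing roots $\alpha,\beta$ satisfy
 $\langle\alpha,\beta\rangle\le0$.
\item[(c)] If $u_\alpha$ has a pole at $a$, the reflection in
 $\langle\alpha,x\rangle=a$ carries $R_\beta$ to $R_{w_\alpha\beta}$ for every
 root $\beta\ne\pm\alpha$.
\end{enumerate}
These rules are stable under the Weyl group and translations.

\smallskip
{\bf Case 1}: No long root has a function with a pole.\newline
By (a) the long part of $R$ is $\sum_{\mu\in E}c_\mu e^{\langle\mu,x\rangle}$,
where $E$ is the set of growing long roots. By (b), $e_i$ can grow only if
$\mu_i\le0$ for all $\mu\in E$, and $-e_i$ only if $\mu_i\ge0$ for all
$\mu\in E$. By (c), $v_i$ can have a pole only if $w_{e_i}E=E$. If none of these
three conditions holds, then $v_i=0$.

For $m=2$ some $v_i$ is non-zero. So up to the Weyl group $E$ is
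$\{e_1-e_2\}$, $\{e_1\pm e_2\}$ or $\{\pm e_1\pm e_2\}$.

Let $m\ge3$. If $\mu,\nu\in E$ lie on different edges at the vertex $i$, then
$\langle\mu,\nu\rangle=\mu_i\nu_i$, so $\mu_i=-\nu_i$ by (b). Hence at most two
edges meet at a vertex, and $\Gamma$ is a path or a cycle. Moreover, where two
edges meet at $i$, all roots of $E$ on one of them have the same $i$-th
coordinate. After permuting the coordinates and changing their signs, $E$
therefore consists of $e_1-e_2,\dots,e_{m-1}-e_m$ and one of the sets
\[
 \emptyset,\qquad\{e_{m-1}+e_m\},\qquad\{e_{m-1}+e_m,\ -e_1-e_2\},\qquad
 \{e_m-e_1\}.
\]

A translation makes all $c_\mu$ equal. This is clear if $E$ is linearly
independent. If $m\ge3$ and $E$ is dependent, there is a single relation
$\sum n_\mu\mu=0$, and its coefficients are positive. Choose $\log C_0$ with
$\sum n_\mu(\log C_0-\log c_\mu)=0$, and translate by a solution $z$ of
$\langle\mu,z\rangle=\log C_0-\log c_\mu$. If $E=\{\pm e_1\pm e_2\}$, no short
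root grows, so some $v_i$ has a pole, which we move to $0$. Then
$c_\mu=c_{w_{e_i}\mu}$ by (c), and it remains to translate the other coordinate.

With equal coefficients, (c) confines the poles of $v_i$ to $\pi\I\,\mathbb Z$.
By (a), under the three conditions above $v_i$ is a combination of $e^t,e^{2t}$,
of $e^{-t},e^{-2t}$, or of $\psi(t),\psi(2t)$, respectively. The sets $E$, in the
order listed, thus give (Toda-$C_m^{(1)}$), (Toda-$B_m^{(1)}$-bry),
(Toda-$D_m^{(1)}$-bry) and, for $m\ge3$, (Toda-$A_{m-1}^{(1)}$).

\smallskip
{\bf Case 2}: $u_\alpha$ has a pole for a long root $\alpha$, and $m\ge3$.\newline
Let $\beta$ be a long root with $\langle\alpha,\beta\rangle=\pm1$. If $\beta$
were growing, so would be $w_\alpha\beta$ by (c), whereas
$\langle\beta,w_\alpha\beta\rangle=1$. So neither $\beta$ nor $-\beta$ grows, and
$u_\beta$ is a multiple of a translate of $\psi$. Following the chains, we get
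this for every long root of $\Delta$. By (c), the long roots $\beta$ with
$u_\beta\ne0$ then form a root system.

Choose one of these roots on each edge of a spanning tree of $\Gamma$. After sign
changes they have the form $e_i-e_j$, and so they generate $A_{m-1}$. Together
with any further long root they generate $D_m$. Hence the root system is
$A_{m-1}$ or $D_m$. Translate so that the functions of its simple roots have
poles at $0$. These functions are then even, and by (c) $R$ is invariant under
the Weyl group of this system. So all its roots carry the same function
$C_0\psi$, and all $v_i$ equal one function $v\in\mathcal S$.

For $A_{m-1}$, (c) excludes poles of $v$, and we have (Trig-$A_{m-1}$-bry). For
$D_m$, the function $v$ is even, and by (c) its poles lie in
$\pi\I\,\mathbb Z$. This is (Trig-$B_m$).

\smallskip
{\bf Case 3}: $u_\alpha$ has a pole for a long root $\alpha$, and $m=2$.\newline
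Put $u^\pm=u_{e_1\pm e_2}$. We may assume that $u^-$ has a pole at $0$. Then
$v_1=v_2=:v\ne0$ by (c), and translations along $e_1+e_2$ remain at our
disposal. Again by (c), $v$ is even whenever $u^+$ has a pole at $0$.

Suppose that $v$ has a pole, and move it to $0$. By (c) for $e_1$ and $e_2$, the
functions $u^+$ and $u^-$ are equal and even, so
$u^\pm=C_0\psi(t)+C_1\cosh t$, and $v$ is even. If $C_1=0$, we have
(Trig-$B_2$). If $C_1\ne0$, all long roots grow, so no short root does, and we
have (S1).

Suppose that $v$ has no pole. Replacing $x$ by $-x$ if necessary, we may assume
that $e_1$ and $e_2$ grow. By (b) the only long root which can grow is
$-e_1-e_2$, so
\[
 u^-=C_0\psi(t),\qquad u^+=C\psi(t-a)+C'e^{-t}.
\]
If $C\ne0$, we arrange $a=0$. Then $v$ is even, all short roots grow, $C'=0$, and
we have (S2). If $C=0$ and $C'\ne0$, then $-e_1$ does not grow, and we have (S3).
If $u^+=0$, we have (Trig-$A_1$-bry).
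\end{proof}

\begin{rem}
i) The families named as in \cite{O1} are those given there, with the scaling
parameter fixed and with each exponential in (Toda-$D_m^{(1)}$-bry) counted once.
By \eqref{eq:dual}, the duals of (S1), (S2) and (S3) are the families
(Trig-$B_2$-S), (Toda-$D_2^{(1)}$-S-bry) and (Toda-$B_2^{(1)}$-S-bry) of
\cite[\S3]{O1}, with $\lambda=\frac12$, $1$ and $-1$, respectively. Thus
Theorem~\ref{thm:main} gives the whole of \cite[Theorem~4.8]{O1}, including the
classification in rank two.

ii) The list in \cite[\S3]{O1} has two more non-trivial entries,
(Trig-$A_1$-S-bry) and (Toda-$C_2^{(1)}$-S). They are not needed, because up to
the transformations in the theorem they are special cases of
(Toda-$D_2^{(1)}$-bry) or (Toda-$B_2^{(1)}$-bry).
\end{rem}

\end{document}
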